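\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{\mathcal D^{s,2}(\R^N)}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Multi-singular Schr\"odinger operators with critical masses]{Fractional multi-singular Schr\"odinger operators with critical masses: nonnegativity and resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator $(-\Delta)^s-\sum_i\lambda_i|x-a_i|^{-2s}$ in $\R^N$, for every $0<s<N/2$, when the masses $\lambda_i$ and their sum may reach the Hardy constant $\gamma_H$. For $N>2s+1$ we prove that some configuration of poles makes the operator nonnegative if and only if $\lambda_i\le\gamma_H$ for all $i$ and $\sum_i\lambda_i\le\gamma_H$. For $N\le2s+1$ the same holds, except possibly when the masses are integer multiples of $\gamma_H$ with sum $\gamma_H$. Exceptions do occur: for the Laplacian, the characterization is valid for all masses if and only if $N\ge4$. The result contains the positivity theorem of Felli, Mukherjee and Ognibene, extends it to operators of higher order, and yields configurations that attain the best possible coercivity constant.
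\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge1$ and $0<s<N/2$. Given \emph{masses} $\lambda=(\lambda_1,\dots,\lambda_k)\in\R^k$ and a \emph{configuration} $a=(a_1,\dots,a_k)$ of distinct \emph{poles} in $\R^N$, we consider
\[
\mathcal L_{\lambda,a}:=(-\Delta)^s-\sum_{i=1}^k\frac{\lambda_i}{|x-a_i|^{2s}} .
\]
Here $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$, so the Laplacian and its integer powers are included. Let $\Ds$ be the completion of $C_c^\infty(\R^N)$ for the norm $\|u\|_{\Ds}=\|(-\Delta)^{s/2}u\|_{L^2}$. On this space the Hardy inequality
\begin{equation}\label{hardy}
\gamma_H\int_{\R^N}\frac{u^2}{|x|^{2s}}\dd x\le\|u\|_{\Ds}^2,\qquad
\gamma_H:=2^{2s}\frac{\Gamma^2(\frac{N+2s}4)}{\Gamma^2(\frac{N-2s}4)},
\end{equation}
holds with sharp constant \cite{Herbst,Yafaev}. We may therefore define
\[
Q_{\lambda,a}(u):=\|u\|_{\Ds}^2-\sum_{i=1}^k\lambda_i\int_{\R^N}\frac{u^2}{|x-a_i|^{2s}}\dd x,\qquad
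\mu(\lambda,a):=\inf_{u\ne0}\frac{Q_{\lambda,a}(u)}{\|u\|^2_{\Ds}} .
\]
The form is \emph{nonnegative} if $\mu(\lambda,a)\ge0$ and \emph{positive definite} if $\mu(\lambda,a)>0$.

For $0<s<1$, Felli, Mukherjee and Ognibene \cite[Theorem 1.4]{FMO} proved that $Q_{\lambda,a}$ is positive definite for some configuration if and only if
\begin{equation}\label{open}
\lambda_i<\gamma_H\quad\text{for all }i,\qquad\sum_{i=1}^k\lambda_i<\gamma_H .
\end{equation}
The case $s=1$ is due to Felli, Marchini and Terracini \cite[Theorem 1.1]{FMT}. In the other direction, Mainini, Mukherjee and Ognibene \cite{MMO} recently observed, for $0<s<1$, that a nonnegative form requires
\begin{equation}\label{closed}
\lambda_i\le\gamma_H\quad\text{for all }i,\qquad\sum_{i=1}^k\lambda_i\le\gamma_H .
\end{equation}
The goal of this paper is to decide whether \eqref{closed} is sufficient, for all orders $s$. This cannot be done by passing to the limit in \eqref{open}, because the good configurations may degenerate. In fact the answer depends on the dimension and on an arithmetic property of the masses.

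Several poles of critical mass $\gamma_H$ were treated by Bosi, Dolbeault and Esteban \cite{BDE} for $s=1$, at the price of an additional $L^2$ term. Sharp multipolar inequalities without such a term are known for other, nonnegative, weights that contain pair interactions between the poles; see \cite{CZ}, \cite{JST1} for the bilaplacian, and \cite{JST2} for the $p$-Laplacian. To our knowledge the sufficiency of \eqref{closed} has not been settled even for $s=1$, nor that of \eqref{open} for $s>1$.

The proofs in \cite{FMO,FMT} are built on positive supersolutions and on coercivity in $\Ds$. The first tool is not available for $s>1$, and the second is lost at a critical mass. We work instead with the function $(-\Delta)^{s/2}u$ and with a coercivity that degenerates where the mass is critical. Set
\[
h:=\frac{N-2s}2,
\]
and fix once and for all a number $\beta$ such that
\begin{equation}\label{beta}
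0<2\beta<\min\{s,h,1\},\qquad\text{and}\qquad 2\beta<h-\tfrac12\quad\text{if }h>\tfrac12 .
\end{equation}
A \emph{system} is a finite family $\cS=(\lambda_i,a_i)_i$ of masses placed at distinct poles; zero masses are allowed. Let $\Sigma=\{a_i:\lambda_i=\gamma_H\}$, with the convention $\dist(x,\emptyset)=+\infty$, and put
\[
w_\cS(x):=\min\{1,\dist(x,\Sigma)\}^\beta\cdot
\begin{cases}(1+|x|)^{-\beta}&\text{if }\sum_i\lambda_i=\gamma_H,\\ 1&\text{otherwise.}\end{cases}
\]
We call $\cS$ \emph{stable} if, for some $c>0$,
\begin{equation}\label{stable}
Q_{\lambda,a}(u)\ge c\int_{\R^N}w_\cS^2\,|(-\Delta)^{s/2}u|^2\dd x\qquad\text{for all }u\in\Ds .
\end{equation}
Stability is preserved by translations and dilations of the configuration. Under \eqref{open} we have $w_\cS\equiv1$, and stability means positive definiteness.

Our first result allows one to replace a pole by a small cluster with the same total mass. After a dilation it becomes a statement on potentials that move far apart, so it belongs to the theory of localization of binding \cite{Simon80,Pinchover,FMT,FMO}. Unlike \cite[Theorem 1.3]{FMO}, it concerns pure multipolar potentials only, but it admits critical masses and all orders.

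\begin{theorem}[Localization of Binding]\label{thm:loc}
Let $\cS'=(\lambda_i',a_i)_{i=1}^p$ and $\cS''=(\lambda_i'',b_i)_{i=0}^q$ be stable systems such that
\[
b_0=0\qquad\text{and}\qquad\lambda_0''=\sum_{i=1}^p\lambda_i'<\gamma_H .
\]
Let $\cS_\eps$ consist of the masses $\lambda_i'$ at $\eps a_i$, $1\le i\le p$, and the masses $\lambda_i''$ at $b_i$, $1\le i\le q$. Then $\cS_\eps$ is stable for all sufficiently small $\eps>0$.
\end{theorem}

An induction based on this theorem handles all masses but one family. We say that $\lambda$ is \emph{resonant} if it satisfies \eqref{closed} and
\[
\frac{\lambda_i}{\gamma_H}\in\Z\quad\text{for all }i,\qquad\sum_{i=1}^k\lambda_i=\gamma_H,\qquad\min_i\lambda_i<0 .
\]
The simplest example is $(\gamma_H,\gamma_H,-\gamma_H)$. For resonant masses we use a second mechanism: a small cluster of total mass zero acts on a critical pole as a dipole, and it is repulsive if suitably oriented. This leads to our main result.

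\begin{theorem}\label{thm:main}
Let $0<s<N/2$ and $\lambda\in\R^k$. Assume that $N>2s+1$, or that $\lambda$ is not resonant. Then there is a configuration $a$ such that $Q_{\lambda,a}$ is nonnegative if and only if \eqref{closed} holds. In that case $a$ can be chosen so that \eqref{stable} holds, unless $\lambda$ consists of one mass $\gamma_H$ and zeros.
\end{theorem}

For $0<s<1$ the condition $N>2s+1$ holds in every dimension $N\ge3$. By rescaling the masses we obtain the best coercivity constant.

\begin{corollary}\label{cor}
Let $0<s<N/2$, $\lambda\in\R^k$ and $M:=\max\{0,\lambda_1,\dots,\lambda_k,\sum_i\lambda_i\}$. Then
\[
\sup_a\mu(\lambda,a)=1-\frac M{\gamma_H}.
\]
In particular, $Q_{\lambda,a}$ is positive definite for some $a$ if and only if \eqref{open} holds. The supremum is attained if $N>2s+1$, if $M=0$, or if $M>0$ and $\gamma_H\lambda/M$ is not resonant.
\end{corollary}

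For $s\le1$ the value of the supremum also follows from \cite{FMO,FMT} by scaling. Its attainment, and the range $s>1$, do not. Our last result shows that the assumption in Theorem \ref{thm:main} cannot be dropped, and that $N>2s+1$ cannot be relaxed to $N\ge2s+1$.

\begin{theorem}\label{thm:counter}
In each of the following cases \eqref{closed} holds, but $\mu(\lambda,a)<0$ for every configuration $a$:
\begin{enumerate}[\rm(i)]
\item $N=3$, $s=1$, and $\lambda$ is resonant with at most three positive masses;
\item $0<N-2s\le\frac12$ and $\lambda=(\gamma_H,\gamma_H,-\gamma_H)$.
\end{enumerate}
\end{theorem}

Thus, for the Laplacian, \eqref{closed} is sufficient for all masses exactly when $N\ge4$. Case (ii) includes $N=1$, $\frac14\le s<\frac12$ and $N=2$, $\frac34\le s<1$. We do not decide the remaining cases of resonant masses with $N\le2s+1$.

Section \ref{sec:prel} rewrites the problem in terms of integral operators and collects estimates for one critical pole. Two poles are treated in Section \ref{sec:two}, and Theorem \ref{thm:loc} is proved in Section \ref{sec:loc}. Section \ref{sec:dip} deals with the dipole. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:main}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}. The Appendix contains the formulas on Riesz potentials that we need.

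\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item[-] Functions are real valued; $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2=L^2(\R^N)$.
\item[-] $B(x,r)$ is an open ball, $B_r=B(0,r)$, and $A_j=\{2^j\le|x|<2^{j+1}\}$ for $j\in\Z$.
\item[-] $\Omega_N$ is the measure of the unit sphere of $\R^N$ (so $\Omega_1=2$), and $t^+=\max\{t,0\}$.
\item[-] $c$ and $C$ denote positive constants. They may depend on $N,s,\beta$ and on the given systems, but not on $\eps$, on the indices $j,l,n$, or on the functions being estimated.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Reduction to Integral Operators}
From now on we use the reduced masses $m_i=\lambda_i/\gamma_H$ and write $\cS=(m_i,a_i)_i$; the critical mass is then $1$. The Riesz potential $I=I_s=(-\Delta)^{-s/2}$, see \eqref{riesz}, is an isometry of $L^2$ onto $\Ds$. For $a\in\R^N$ define an operator $K_a$ on $L^2$ by
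\[
\ip f{K_ag}=\gamma_H\int_{\R^N}\frac{If\,Ig}{|x-a|^{2s}}\dd x .
\]
By \eqref{hardy}, $0\le K_a\le1$. Moreover
\[
Q_{\lambda,a}(If)=\ip f{H_\cS f},\qquad H_\cS:=1-\sum_im_iK_{a_i}.
\]
Hence $\cS$ is stable if and only if $\ip f{H_\cS f}\ge c\|w_\cS f\|^2$ for all $f\in L^2$. The first formula below is the classical star--triangle relation; see \cite{Isaev} for its operator form.

\begin{lemma}\label{lem:kernel}
For some $c_0>0$, the operator $K_a$ has the integral kernel
\begin{equation}\label{kernel}
K_a(y,z)=c_0\,|y-a|^{-s}|y-z|^{-2h}|z-a|^{-s}.
\end{equation}
The function $\phi_a(x):=|x-a|^{-N/2}$ satisfies
\begin{equation}\label{ground}
I\phi_a=\gamma_H^{-1/2}|x-a|^{-h},\qquad\int_{\R^N}K_a(y,z)\phi_a(z)\dd z=\phi_a(y).
\end{equation}
\end{lemma}

\begin{proof}
Take $a=0$. By Fubini's theorem, which applies by \eqref{hardy} for $I|f|$ and $I|g|$,
\[
K_0(y,z)=\gamma_Hc_s^2\int|x-y|^{s-N}|x|^{-2s}|x-z|^{s-N}\dd x .
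\]
Let $x^*=x/|x|^2$. Then $|x-y|=|x||y||x^*-y^*|$ and $\mathrm dx=|x|^{2N}\mathrm dx^*$, so the powers of $|x|$ cancel. Since $I_sI_s=I_{2s}$, we get
\[
K_0(y,z)=\gamma_Hc_{2s}(|y||z|)^{s-N}|y^*-z^*|^{-2h}.
\]
This is \eqref{kernel} with $c_0=\gamma_Hc_{2s}$. The identities \eqref{ground} are \eqref{power} with $(t,p)=(s,\frac N2)$ and $(t,p)=(2s,\frac N2+s)$.
\end{proof}

\subsection{A Single Critical Pole}
Let $\mathrm d\nu=|x|^{-N}\mathrm dx$, so that $\nu(A_j)$ does not depend on $j$. Define
\begin{gather*}
\cE_a(f):=\ip f{(1-K_a)f},\qquad\omega_a(x):=\min\{|x-a|,|x-a|^{-1}\}^\beta,\\
\psi_a:=\nu(A_0)^{-1}\phi_a\one_{a+A_0},\qquad\ell_a(f):=\ip f{\psi_a},\\
\eta_n(x):=\min\Big\{1,\Big(2-\frac{|\log|x||}n\Big)^+\Big\},\qquad\phi_a^n:=\eta_n(\cdot-a)\,\phi_a\in L^2\quad(n\ge1).
\end{gather*}
Observe that $\omega_a\phi_a\in L^2$ and $\ell_a(\phi_a^n)=1$. By monotone convergence,
\begin{equation}\label{mono}
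0\le I\phi_a^n\uparrow\gamma_H^{-1/2}|x-a|^{-h}.
\end{equation}
Parts (i) and (ii) of the next lemma are versions of the Poincar\'e inequality and the null sequence of Pinchover and Tintarev \cite{PT}. They come from a ground state representation of the kind used in \cite{FLS}.

\begin{lemma}\label{lem:one}
Let $a\in\R^N$.
\begin{enumerate}[\rm(i)]
\item For $f\in L^2$ we have $\|\omega_a(f-\ell_a(f)\phi_a)\|^2\le C\cE_a(f)$. Consequently
\begin{equation}\label{poinc}
\|\omega_af\|^2\le C\big(\cE_a(f)+\ell_a(f)^2\big).
\end{equation}
\item $\cE_a(\phi_a^n)\le C/n$.
\item $\int_{B_1}|x|^{-2s}\,I|g|\dd x\le C\|\omega_0g\|$ for every measurable $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a=0$ and put $g=f/\phi_0$. Expanding the square and using Lemma \ref{lem:kernel}, we find
\begin{equation}\label{gsr}
\cE_0(f)=\frac{c_0}2\iint J(y,z)\,(g(y)-g(z))^2\dd\nu(y)\dd\nu(z),\qquad J(y,z):=\frac{|y|^h|z|^h}{|y-z|^{2h}}.
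\end{equation}

(i) Let $g_j$ be the $\nu$-average of $g$ on $A_j$, so that $g_0=\ell_0(f)$. Since $J\ge8^{-2h}$ on $(A_j\cup A_{j+1})^2$,
\[
\int_{A_j}(g-g_j)^2\dd\nu+(g_{j+1}-g_j)^2\le C\cE_0(f).
\]
Hence $\int_{A_j}(g-g_0)^2\dd\nu\le C(1+j^2)\cE_0(f)$. Multiply by $2^{-2\beta|j|}$ and sum over $j$.

(ii) We have $|\eta_n(y)-\eta_n(z)|\le n^{-1}|\log(|y|/|z|)|$. The left-hand side vanishes unless $y$ or $z$ lies in the support of $\eta_n$, whose $\nu$-measure is $4n\Omega_N$. The integral $\int J(y,z)\log^2(|y|/|z|)\dd\nu(z)$ is finite and independent of $y$. Now apply \eqref{gsr}.

(iii) The left-hand side equals $\int|g|\,I(\one_{B_1}|x|^{-2s})$. By \eqref{power} and the compact support,
\[
I(\one_{B_1}|x|^{-2s})(y)\le C\min\{|y|^{-s},|y|^{s-N}\}.
\]
This function divided by $\omega_0$ is in $L^2$, because $\beta<h$. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Estimates on Dyadic Annuli}
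For an integral operator $T$ we write $T_{jl}=\one_{A_j}T\one_{A_l}$. By Young's inequality on $\Z$, for each $\alpha>0$,
\begin{equation}\label{young}
\|T\|\le C_\alpha\sup_{j,l}2^{\alpha|j-l|}\|T_{jl}\| .
\end{equation}

\begin{lemma}\label{lem:block}
Suppose that $|T(y,z)|\le F(y)|y-z|^{-2h}G(z)$ on $A_j\times A_l$. Then
\begin{align}
\|T_{jl}\|&\le C2^{-h|j-l|}\,2^{-hj}\|F\|_{L^2(A_j)}\,2^{-hl}\|G\|_{L^2(A_l)}&&\text{if }|j-l|\ge2,\label{blockfar}\\
\|T_{jl}\|&\le C2^{-h|j-l|}\,\|F\|_{L^{N/s}(A_j)}\|G\|_{L^{N/s}(A_l)}&&\text{for all }j,l.\label{blockall}
\end{align}
\end{lemma}

\begin{proof}
If $|j-l|\ge2$, then $|y-z|^{-2h}\le C2^{-2h\max\{j,l\}}=C2^{-h|j-l|-hj-hl}$. This gives \eqref{blockfar}. It also gives \eqref{blockall}, since $\|F\|_{L^2(A_j)}\le C2^{hj}\|F\|_{L^{N/s}(A_j)}$. For $|j-l|\le1$, \eqref{blockall} follows from \eqref{hls} and H\"older's inequality.
\end{proof}

\section{The case of two poles}\label{sec:two}

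Nonnegativity for two poles is immediate from \eqref{hardy}. To start the induction we need stability.

\begin{proposition}\label{prop:two}
Let $m_1,m_2\le1$, $m_1+m_2\le1$ and $\{m_1,m_2\}\ne\{0,1\}$. Then $\cS=(m_i,a_i)_{i=1,2}$ is stable for all $a_1\ne a_2$.
\end{proposition}

\begin{proof}
The assumptions give $m_1^++m_2^+\le1$. If the inequality is strict, then $H_\cS\ge1-m_1^+-m_2^+>0$. Up to the order of the poles, two cases remain. Fix $f\in L^2$ and write $Q=\ip f{H_\cS f}$.

\emph{Case 1: $m_1,m_2>0$ and $m_1+m_2=1$.} Here $Q=m_1\cE_{a_1}(f)+m_2\cE_{a_2}(f)$. Let $t_i=\ell_{a_i}(f)$, and let $B$ be a ball whose closure contains no pole. Lemma \ref{lem:one}(i) gives
\[
\|t_1\phi_{a_1}-t_2\phi_{a_2}\|^2_{L^2(B)}\le CQ .
\]
The functions $\phi_{a_1},\phi_{a_2}$ are linearly independent on $B$, so $t_1^2+t_2^2\le CQ$. We conclude by \eqref{poinc}, since $w_\cS=(1+|x|)^{-\beta}\le C(\omega_{a_1}+\omega_{a_2})$.

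\emph{Case 2: $m_1=1$ and $m_2<0$.} Take $a_1=0$, and put $u=If$ and $t=\ell_0(f)$. We have $Q=\cE_0(f)+|m_2|\ip f{K_{a_2}f}$, and $|x-a_2|\le C|x|$ for $|x|\ge\frac12$. Therefore
\begin{equation}\label{two1}
\cE_0(f)+\int_{|x|\ge1/2}\frac{u^2}{|x|^{2s}}\dd x\le CQ .
\end{equation}
By \eqref{two1} and Lemma \ref{lem:one}(iii) and (i),
\[
|t|\int_{A_{-1}}\frac{I\phi_0}{|x|^{2s}}\dd x\le\int_{A_{-1}}\frac{|u|}{|x|^{2s}}\dd x+\int_{B_1}\frac{I|f-t\phi_0|}{|x|^{2s}}\dd x\le C\sqrt Q .
\]
Thus $t^2\le CQ$, and \eqref{poinc} yields $\|\omega_0f\|^2\le CQ$.

Since $w_\cS=\min\{1,|x|\}^\beta\le C\omega_0$ on $B_2$, it remains to estimate $f$ outside $B_2$. Let $g$ vanish on $B_2$, with $\|g\|=1$. Then $|Ig|\le C$ on $B_1$, because $|y|^{s-N}$ is square integrable at infinity. Write
\[
\ip gf=\ip g{(1-K_0)f}+\gamma_H\int_{|x|\ge1}\frac{u\,Ig}{|x|^{2s}}\dd x+\gamma_H\int_{B_1}\frac{u\,Ig}{|x|^{2s}}\dd x .
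\]
The first two terms are at most $C\sqrt Q$, by the Cauchy--Schwarz inequality, \eqref{hardy} and \eqref{two1}. The third is at most $C\|\omega_0f\|\le C\sqrt Q$, by Lemma \ref{lem:one}(iii). Hence $\|f\|^2_{L^2(\R^N\setminus B_2)}\le CQ$.
\end{proof}

\section{Localization of Binding}\label{sec:loc}

We prove Theorem \ref{thm:loc} in a form that is uniform in $\eps$ and allows a term of rank one. Both features are needed in Section \ref{sec:dip}. The proof is an IMS localization for integral operators, in the spirit of \cite{LY}, with cut-off functions that vary on a logarithmic scale.

\begin{proposition}\label{prop:glue}
Let $\cS'=(m_i',a_i)_{i=1}^p$ be stable, with total mass $m<1$. Let $\cS''=(m_i'',b_i)_{i=0}^q$ be a system with $b_0=0$ and $m_0''=m$. Assume that
\[
\ip f{H_{\cS''}f}+\ip f\psi^2\ge c\|w_{\cS''}f\|^2\qquad\text{for all }f\in L^2,
\]
where $\psi\in L^2$ vanishes near the origin. Define $\cS_\eps$ as in Theorem \ref{thm:loc}, and set $w_\eps(x):=w_{\cS'}(x/\eps)\,w_{\cS''}(x)$. Then there are $c',\eps_0>0$ such that
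\[
\ip f{H_{\cS_\eps}f}+\ip f\psi^2\ge c'\|w_\eps f\|^2\qquad\text{for all }f\in L^2,\ 0<\eps<\eps_0 .
\]
\end{proposition}

Since $m<1$, for each small $\eps$ the weights $w_\eps$ and $w_{\cS_\eps}$ are comparable. So Theorem \ref{thm:loc} is the case $\psi=0$.

\begin{proof}
Write $\eps=2^{-L}$ with $L$ large, and put
\[
K'=\sum_{i=1}^pm_i'K_{\eps a_i},\qquad K''=\sum_{i=1}^qm_i''K_{b_i}.
\]
Then $H_{\cS_\eps}=1-K'-K''$ and $H_{\cS''}=1-mK_0-K''$. By scaling, the stability of $\cS'$ reads $\ip f{(1-K')f}\ge c\|w_{\cS'}(\cdot/\eps)f\|^2$.

\emph{Step 1: localization.} Let $\vartheta(x)$ equal $0$ for $\log_2|x|\le-0.6L$, equal $\pi/2$ for $\log_2|x|\ge-0.4L$, and be affine in $\log_2|x|$ in between. Set $\chi_1=\cos\vartheta$, $\chi_2=\sin\vartheta$ and $\Theta_i(y,z)=\chi_i(y)\chi_i(z)$. Since $\chi_1^2+\chi_2^2=1$,
\[
H_{\cS_\eps}=\chi_1(1-K')\chi_1+\chi_2H_{\cS''}\chi_2-E,
\]
where $E$ has the symmetric kernel
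\begin{equation}\label{error}
E(y,z)=\big[(K'-mK_0)(1-\Theta_1)+K''(1-\Theta_2)+mK_0(1-\Theta_1-\Theta_2)\big](y,z).
\end{equation}
For small $\eps$ we have $\ip{\chi_2f}\psi=\ip f\psi$. Both factors of $w_\eps$ are at most $1$, so the assumptions give
\[
\ip f{H_{\cS_\eps}f}+\ip f\psi^2\ge(c-\|T\|)\,\|w_\eps f\|^2,\qquad T(y,z):=\frac{|E(y,z)|}{w_\eps(y)w_\eps(z)} .
\]
We show that $\|T\|\to0$ as $\eps\to0$.

\emph{Step 2: the weight.} Let $P$ be the set consisting of $0$ and the poles of $\cS_\eps$. Put
\[
\varrho(x):=\frac{|x|}{\dist(x,P)}\ge1,\qquad d_j:=j^++(-L-j)^+ .
\]
For $0\le t<N$ we have $\int_{A_j}|x-x_0|^{-t}\dd x\le C2^{j(N-t)}$ uniformly in $x_0$, and hence $\int_{A_j}\varrho^t\dd x\le C2^{jN}$. For $x\in A_j$,
\[
\frac\eps{|x-\eps a_i|}\le2^{-L-j}\varrho(x),\qquad\frac{|b_i|}{|x-b_i|}\le1+\varrho(x).
\]
It follows that $w_\eps^{-1}\le C2^{\beta d_j}\varrho^{2\beta}$ on $A_j$. Since $2\beta<s$ and $s+2\beta<N/2$, we obtain
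\begin{equation}\label{weights}
\big\||x|^{-s}w_\eps^{-1}\big\|_{L^{N/s}(A_j)}\le C2^{\beta d_j},\qquad
2^{-hj}\big\||x|^{-s}\varrho^sw_\eps^{-1}\big\|_{L^2(A_j)}\le C2^{\beta d_j}.
\end{equation}
In particular, by \eqref{kernel} and \eqref{blockall},
\begin{equation}\label{near}
|E|\le\delta K_0\ \text{ on }A_j\times A_l\quad\Longrightarrow\quad\|T_{jl}\|\le C\delta\,2^{\beta(d_j+d_l)}2^{-h|j-l|}.
\end{equation}

\emph{Step 3: the blocks.} For $L$ large, \eqref{kernel} gives
\begin{align}
|(K'-mK_0)(y,z)|&\le C\eps\,(|y|^{-1}+|z|^{-1})K_0(y,z)&&\text{if }|y|,|z|\ge\eps^{0.8},\label{Kin}\\
|K''(y,z)|&\le C|y|^s|z|^sK_0(y,z)&&\text{if }|y|,|z|\le2\eps^{0.2}.\label{Kout}
\end{align}
Furthermore, on $A_j\times A_l$,
\begin{equation}\label{Kcut}
0\le1-\Theta_1-\Theta_2=1-\cos(\vartheta(y)-\vartheta(z))\le CL^{-2}(1+|j-l|)^2 .
\end{equation}
By symmetry we may assume $j\le l$. There are four cases.

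(a) Let $j\ge-0.3L$. Then $\Theta_1=0$ and $\Theta_2=1$, so $E=K'-mK_0$. By \eqref{Kin} we can take $\delta=C\eps2^{-j}$ in \eqref{near}. Since $d_j+d_l\le2j^++(l-j)$ and $2\beta<1$,
\[
\|T_{jl}\|\le C\eps^{0.7}2^{-(h-\beta)(l-j)}.
\]

(b) Let $l\le-0.7L$. Then $\Theta_1=1$ and $\Theta_2=0$, so $E=K''$. By \eqref{Kout} we can take $\delta=C2^{s(j+l)}$. Since $\beta<s$, we have $sj+\beta d_j\le-0.7sL$, and likewise for $l$. Thus
\[
\|T_{jl}\|\le C\eps^{1.4s}2^{-h(l-j)}.
\]

(c) Let $j<-0.3L$, $l>-0.7L$ and $l-j<0.1L$. Then $j,l\in[-0.8L,-0.2L]$ and $d_j=d_l=0$. By \eqref{error} and \eqref{near}--\eqref{Kcut},
\[
\|T_{jl}\|\le C\big(\eps^{0.2}+\eps^{0.4s}+L^{-2}(1+l-j)^2\big)2^{-h(l-j)}.
\]

(d) Let $j<-0.3L$, $l>-0.7L$ and $l-j\ge0.1L$. Then $d_j+d_l=(-L-j)^++l^+\le l-j$. We use the bound
\[
|E(y,z)|\le C\,|y|^{-s}\varrho(y)^s\,|y-z|^{-2h}\,|z|^{-s}\varrho(z)^s,
\]
which holds everywhere. From \eqref{blockfar} and \eqref{weights},
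\[
\|T_{jl}\|\le C2^{-(h-\beta)(l-j)}\le C\eps^{(h-\beta)/20}\,2^{-(h-\beta)(l-j)/2}.
\]

In every case $\|T_{jl}\|\le CL^{-2}2^{-(h-\beta)|j-l|/2}$. By \eqref{young}, $\|T\|\le CL^{-2}$.
\end{proof}

\section{Perturbation of a critical pole by a dipole}\label{sec:dip}

Proposition \ref{prop:glue} cannot be used with $\psi=0$ when $\cS''$ is a single critical pole, since that system is not stable. As in the weak coupling problem \cite{Simon76}, the outcome then depends on the sign of the perturbation on the ground state. For a neutral cluster of size $\eps$ this term has order $\eps$. The competing term is $O(\eps^{2\kappa})$ for $\kappa<\min\{h,1\}$, and this is where $N>2s+1$ enters.

\begin{proposition}\label{prop:dip}
Let $N>2s+1$. Let $\cS'=(m_i,a_i)_{i=1}^p$ be a stable system with
\[
\sum_im_i=0,\qquad D:=\sum_im_ia_i\ne0,
\]
and put $b=-4D/|D|$. Then, for small $\eps>0$, the system $\cS_\eps$ made of the masses $m_i$ at $\eps a_i$ and the mass $1$ at $b$ is stable.
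\end{proposition}

\begin{proof}
Assume $|\eps a_i|\le1$ for all $i$. Put $H=H_{\cS_\eps}$ and $W_\eps(x)=\sum_im_i|x-\eps a_i|^{-2s}$, so that
\begin{equation}\label{Hdip}
\ip f{Hg}=\ip f{(1-K_b)g}-\gamma_H\int W_\eps\,If\,Ig\dd x .
\end{equation}
Let $\cS''$ consist of the mass $0$ at the origin and the mass $1$ at $b$. Then $w_{\cS''}\le C\omega_b$, and $\psi_b$ vanishes on $B_2$. By \eqref{poinc} we can apply Proposition \ref{prop:glue} with $\psi=\psi_b$. For small $\eps$ we get
\begin{equation}\label{codim}
\ip g{Hg}\ge c'\|w_\eps g\|^2\qquad\text{for all }g\in L^2\text{ with }\ell_b(g)=0 .
\end{equation}

\emph{Step 1: the first order term.} By \eqref{Hdip}, Lemma \ref{lem:one}(ii), \eqref{mono}, dominated convergence and \eqref{log2},
\begin{equation}\label{first}
\begin{aligned}
\lim_{n\to\infty}\ip{\phi_b^n}{H\phi_b^n}&=-\int\frac{W_\eps}{|x-b|^{2h}}\dd x=\Omega_N\sum_im_i\log|b-\eps a_i|\\
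&=\tfrac14\Omega_N|D|\,\eps+O(\eps^2)\ge c_1\eps
\end{aligned}
\end{equation}
for some $c_1>0$ and all small $\eps$.

\emph{Step 2: the mixed term.} Since $h>\frac12$, by \eqref{beta} we can fix $\kappa\in(\frac12,1)$ with $\kappa+2\beta<h$. Let $F_\eps=|W_\eps|\,|x-b|^{-h}$. We claim that
\begin{equation}\label{mixed}
\|w_\eps^{-1}IF_\eps\|\le C\eps^\kappa .
\end{equation}
For $0<r\le r'$ one has $r^{-2s}-r'^{-2s}\le Cr^{-2s-\kappa}(r'-r)^\kappa$. Together with $\sum_im_i=0$, this gives $|W_\eps|\le C\eps^\kappa\sum_i|x-\eps a_i|^{-2s-\kappa}$. Hence
\[
F_\eps\le C\eps^\kappa\Big(\one_{B_2}\sum_i|x-\eps a_i|^{-2s-\kappa}+\one_{B(b,1)}|x-b|^{-N/2}+(1+|x|)^{-N/2-s-\kappa}\Big).
\]
Each of the three exponents has absolute value in $(s,N)$, because $\kappa<h$. Let $\delta(x)$ be the distance from $x$ to the poles of $\cS_\eps$. By \eqref{power},
\[
IF_\eps\le C\eps^\kappa\,\delta^{-\max\{s+\kappa,h\}}\quad\text{on }B_{10},\qquad IF_\eps\le C\eps^\kappa|x|^{-N/2-\kappa}\quad\text{outside }B_{10}.
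\]
In the second bound we used that the two compactly supported terms contribute $O(|x|^{s-N})$, and that $N-s>N/2+\kappa$. Moreover $w_\eps^{-1}\le C\delta^{-2\beta}$ on $B_{10}$, and $w_\eps^{-1}\le C|x|^\beta$ outside $B_{10}$. Since $\max\{s+\kappa,h\}+2\beta<N/2$ and $\beta<\kappa$, \eqref{mixed} follows.

\emph{Step 3: conclusion.} Fix a small $\eps$ and $f\in L^2$. Put $t=\ell_b(f)$ and $g_n=f-t\phi_b^n$, so that $\ell_b(g_n)=0$. By Lemma \ref{lem:one}(ii), $\cE_b(g_n)$ is bounded and $\ip{\phi_b^n}{(1-K_b)g_n}\to0$. Using \eqref{Hdip}, \eqref{mono} and \eqref{mixed}, we find, as $n\to\infty$,
\[
|\ip{\phi_b^n}{Hg_n}|\le\gamma_H^{1/2}\int|g_n|\,IF_\eps\dd x+o(1)\le C\eps^\kappa\|w_\eps g_n\|+o(1).
\]
Now expand $f=g_n+t\phi_b^n$ and use \eqref{codim} and \eqref{first}:
\begin{align*}
\ip f{Hf}&\ge c'\|w_\eps g_n\|^2-C\eps^\kappa|t|\,\|w_\eps g_n\|+c_1\eps t^2-o(1)\\
&\ge\tfrac12c'\|w_\eps g_n\|^2+(c_1\eps-C\eps^{2\kappa})t^2-o(1).
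\end{align*}
Since $2\kappa>1$, the coefficient of $t^2$ is at least $c_1\eps/2$ for $\eps$ small, independently of $f$. Finally $\|w_\eps\phi_b^n\|\le C\|\omega_b\phi_b\|$, so $\|w_\eps f\|^2\le2\|w_\eps g_n\|^2+Ct^2$. Letting $n\to\infty$, we obtain $\ip f{Hf}\ge c\eps\|w_\eps f\|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Necessity follows from the scaling argument of \cite{FMT,FMO}, which works for all $s$.

\begin{lemma}\label{lem:upper}
With $M$ as in Corollary \ref{cor}, $\mu(\lambda,a)\le1-M/\gamma_H$ for every configuration $a$.
\end{lemma}

\begin{proof}
Let $0\ne u\in C_c^\infty(\R^N)$. The function $G(\xi)=\int u^2|x-\xi|^{-2s}\dd x$ is continuous and vanishes at infinity. The function $u_r(x)=r^{-h}u((x-x_0)/r)$ has the same norm as $u$ in $\Ds$, and
\[
Q_{\lambda,a}(u_r)=\|u\|_{\Ds}^2-\sum_i\lambda_iG\Big(\frac{a_i-x_0}r\Big).
\]
Let $r\to0$ with $x_0$ not a pole, or $r\to0$ with $x_0=a_j$, or $r\to\infty$. The sum tends to $0$, $\lambda_jG(0)$ and $(\sum_i\lambda_i)G(0)$ respectively. Hence $\mu(\lambda,a)\le1-MG(0)/\|u\|^2_{\Ds}$, and we conclude by the sharpness of \eqref{hardy}.
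\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:upper}, \eqref{closed} is necessary. Assume now that $m_i\le1$ for all $i$ and $\sum_im_i\le1$. Zero masses affect neither the form nor the weight, so we discard them.

\emph{Step 1: $\sum_im_i<1$.} We show by induction on $k$ that a stable configuration exists. If $k=1$, or if no mass is positive, this follows from $0\le K_a\le1$. Otherwise, we may assume $m_k>0$. Then $m:=\sum_{i<k}m_i<1$, so the masses $m_1,\dots,m_{k-1}$ admit a stable configuration. By Proposition \ref{prop:two}, the system with mass $m$ at $0$ and mass $m_k$ at a point $b\ne0$ is stable. Theorem \ref{thm:loc} completes the induction.

The configuration just built satisfies $\sum_im_ia_i=m_kb+O(\eps)$. So, if $k\ge2$ and some mass is positive, we can also arrange that $\sum_im_ia_i\ne0$.

\emph{Step 2: $\sum_im_i=1$ and some $m_i$ is not an integer.} We claim that some subfamily has total mass $m\in(0,1)$. This is clear if some $m_i\in(0,1)$. Otherwise all positive masses equal $1$, and some negative mass $m_j$ is not an integer. The number of positive masses is then at least $1+|m_j|$, and we take $m_j$ together with $\lceil|m_j|\rceil$ of them.

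The remaining masses have sum $1-m\in(0,1)$. By Step 1, both subfamilies admit stable configurations. By Proposition \ref{prop:two}, two poles with masses $m$ and $1-m$ form a stable system. We apply Theorem \ref{thm:loc} twice, translating in between, to replace each of these poles by the corresponding cluster.

\emph{Step 3: $\sum_im_i=1$ and all $m_i$ are integers.} If no mass is negative, there is a single pole, and the form is nonnegative by \eqref{hardy}. Otherwise $\lambda$ is resonant, so $N>2s+1$ by assumption. Remove one mass equal to $1$. The others have sum zero and include masses of both signs. By Step 1 they admit a stable configuration with $\sum_im_ia_i\ne0$, and Proposition \ref{prop:dip} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bound is Lemma \ref{lem:upper}. If $M=0$, no mass is positive and $\mu(\lambda,a)\ge1$ for all $a$. Let $M>0$ and $M'\ge M$. The masses $\lambda'=\gamma_H\lambda/M'$ satisfy \eqref{closed}, and $Q_{\lambda',a}\ge0$ is equivalent to $\mu(\lambda,a)\ge1-M'/\gamma_H$. For $M'>M$ the vector $\lambda'$ is not resonant, so Theorem \ref{thm:main} gives the value of the supremum. The choice $M'=M$ gives the statement on attainment.
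\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

In both parts we assume, for contradiction, that the form is nonnegative for some configuration.

\begin{proof}[Proof of Theorem \ref{thm:counter}(i)]
Here $\gamma_H=\frac14$. Discard the zero masses, and let $\mathcal J=\{j:m_j=1\}$; the other $m_i$ are negative integers. We use a product test function, as in \cite{CZ,JST2}, but with exponents of both signs:
\[
\rho(x)=\prod_i|x-a_i|^{-m_i},\qquad u=\sqrt\rho,\qquad R_j=\prod_{i\ne j}|a_j-a_i|^{-m_i}\quad(j\in\mathcal J).
\]

We first show that
\begin{equation}\label{res}
\sum_{j\in\mathcal J}R_j\ge1 .
\end{equation}
The poles $a_j$, $j\in\mathcal J$, are at most three, so they lie in a plane, which we identify with $\mathbb C$. Let $\hat a_i$ be the orthogonal projection of $a_i$ onto this plane. The rational function $\prod_i(z-\hat a_i)^{-m_i}$ is asymptotic to $1/z$ at infinity, so its residues add up to $1$. Its poles are simple and lie among the points $a_j$, $j\in\mathcal J$. The residue at $a_j$ is $\prod_{i\ne j}(a_j-\hat a_i)^{-m_i}$. Its modulus is at most $R_j$, because the projection fixes the poles of positive mass and does not increase distances. This proves \eqref{res}.

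Let $U=\R^3\setminus\{a_1,\dots,a_k\}$ and $\mathcal L=\mathcal L_{\lambda,a}$. Since $\Delta\log|x|=|x|^{-2}$ in $\R^3$, we have $\mathcal L=-\Delta+\frac14\Delta\log\rho$ on $U$. Therefore
\begin{equation}\label{uLu}
u\,\mathcal Lu=-\frac12\Delta\rho+\frac{|\nabla\rho|^2}{4\rho}+\frac14\rho\,\Delta\log\rho=-\frac14\Delta\rho\qquad\text{in }U.
\end{equation}
Near each pole, $\rho$ is $|x-a_i|^{-m_i}$ times a smooth positive function, and $\Delta\rho=O(|x-a_i|^{-2})$. At infinity, $\partial_r\rho=-|x|^{-2}+O(|x|^{-3})$ and $\Delta\rho=O(|x|^{-4})$. So $\Delta\rho\in L^1(U)$, and the divergence theorem gives
\[
\int_U\Delta\rho\dd x=4\pi\Big(\sum_{j\in\mathcal J}R_j-1\Big).
\]

Put $\zeta_n=\prod_{j\in\mathcal J}\eta_n(\cdot-a_j)$. Then $\zeta_nu\in H^1(\R^3)$ has compact support. For large $n$ we have $\rho\le C|x-a_j|^{-1}$ on the support of $\nabla\eta_n(\cdot-a_j)$, and hence $\int|\nabla\zeta_n|^2\rho=O(1/n)$. Integration by parts produces no boundary terms at the poles of negative mass. Thus
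\[
Q_{\lambda,a}(\zeta_nu)=\int|\nabla\zeta_n|^2\rho\dd x+\int_U\zeta_n^2\,u\,\mathcal Lu\dd x\longrightarrow\pi\Big(1-\sum_{j\in\mathcal J}R_j\Big)\le0 .
\]
As the form is nonnegative, the limit is zero. For $\varphi\in C_c^\infty(U)$ and large $n$, the Cauchy--Schwarz inequality for $Q_{\lambda,a}$ gives
\[
\Big(\int\varphi\,\mathcal Lu\dd x\Big)^2\le Q_{\lambda,a}(\zeta_nu)\,Q_{\lambda,a}(\varphi)\longrightarrow0 .
\]
So $\mathcal Lu=0$ in $U$, and $\rho$ is harmonic in $U$ by \eqref{uLu}. However, near a pole with $m_i<0$, $\Delta\rho$ is asymptotic to a positive multiple of $|x-a_i|^{|m_i|-2}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(ii)]
Here $h\le\frac14\le s$ and $H=1-K_{a_1}-K_{a_2}+K_{a_3}\ge0$. After a dilation, $|a_1-a_2|=1$. Put $r_i=|a_3-a_i|$ for $i=1,2$, so that $r_1+r_2\ge1$.

\emph{Step 1: a necessary condition.} As in \eqref{first},
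\[
\lim_{n\to\infty}\ip{\phi_{a_i}^n}{H\phi_{a_i}^n}=\Omega_N\log(1/r_i),\qquad i=1,2 .
\]
Hence $r_1,r_2\le1$. For fixed $n'$, Lemma \ref{lem:one}(ii) gives $\ip{\phi_{a_1}^n}{(1-K_{a_1})\phi_{a_2}^{n'}}\to0$. By \eqref{mono} and dominated convergence,
\[
\lim_{n'\to\infty}\lim_{n\to\infty}\ip{\phi_{a_1}^n}{H\phi_{a_2}^{n'}}=-\Omega_NY,\qquad
Y:=\frac1{\Omega_N}\int\frac{|x-a_2|^{-2s}-|x-a_3|^{-2s}}{|x-a_1|^h|x-a_2|^h}\dd x .
\]
The Cauchy--Schwarz inequality for $H$ now yields $Y^2\le\log r_1\log r_2$. Set
\[
r=\frac{r_1}{r_1+r_2},\qquad v=r(1-r),\qquad\xi=1-2v,\qquad z=\frac v\xi\in\big(0,\tfrac12\big].
\]
Then $r\le r_1\le1$ and $1-r\le r_2\le1$. Using $\log(1/t)\le(1-t)/\sqrt t$ for $0<t<1$, we obtain
\begin{equation}\label{Yup}
Y\le\big(\log r\,\log(1-r)\big)^{1/2}\le v^{1/4}\le z^{1/4}.
\end{equation}

\emph{Step 2: a formula for $Y$.} We apply Lemma \ref{lem:log} with exponents $(\frac h2,\frac h2,s)$ to the triples $(a_1,a_2,a_2)$ and $(a_1,a_2,a_3)$. The Dirichlet vector can be written as $(\tau\theta,\tau(1-\theta),\sigma)$, where $\tau=1-\sigma$ and the variables $\theta\sim\mathrm{Beta}(\frac h2,\frac h2)$ and $\sigma\sim\mathrm{Beta}(s,h)$ are independent. With $q=\theta(1-\theta)\le\frac14$, we get
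\[
Y=\frac12\,\E\log\frac{\tau q+\sigma\big(\theta r_1^2+(1-\theta)r_2^2\big)}{\tau q+\sigma\theta}.
\]
Replace $(r_1,r_2)$ by the smaller pair $(r,1-r)$, and use that $\theta$ and $1-\theta$ have the same law. This gives $Y\ge\frac14\E\log X$, where
\[
X=\frac{(\tau q+\sigma P_1)(\tau q+\sigma P_2)}{(\tau q+\sigma\theta)(\tau q+\sigma(1-\theta))}
=\frac{\tau^2q^2+\tau\sigma q\,\xi+\sigma^2P_1P_2}{\tau^2q^2+\tau\sigma q+\sigma^2q},
\]
$P_1=\theta r^2+(1-\theta)(1-r)^2$ and $P_2=(1-\theta)r^2+\theta(1-r)^2$. Here we used $P_1+P_2=\xi$. Also,
\[
P_1P_2=q\xi^2+(1-4q)v^2=v^2+q(\xi^2-4v^2)\ge\max\{q\xi^2,v^2\}.
\]
Since $\xi\le1$, it follows that $X\ge\xi^2$. The denominator of $X$ equals $q(\tau^2q+\sigma)\le q$, so also $X\ge\sigma^2v^2/q$. As $1/\xi=1+2z$, we conclude that
\begin{equation}\label{Ylow}
Y\ge-\frac12\log(1+2z)+\frac14\,\E\Big(\log\frac{\sigma^2z^2}q\Big)^+ .
\end{equation}

\emph{Step 3: conclusion.} For $0<t\le\frac14$, the log-convexity of $\Gamma$ gives
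\[
\mathbb P(q\le t)\ge2\,\mathbb P(\theta\le t)\ge\frac{2\,\Gamma(h)}{\Gamma(h/2)^2}\int_0^t\theta^{h/2-1}\dd\theta=\frac{\Gamma(1+h)}{\Gamma(1+h/2)^2}\,t^{h/2}\ge t^{h/2}.
\]
Hence, for $0<y\le\frac14$,
\[
\E\Big(\log\frac yq\Big)^+=\int_0^y\mathbb P(q\le t)\frac{\mathrm dt}t\ge\frac2h\,y^{h/2}.
\]
We use this with $y=\sigma^2z^2$, by independence. The last term in \eqref{Ylow} is then at least $\frac1{2h}z^h\,\E\sigma^h$, and
\[
\E\sigma^h=\frac{\Gamma(s+h)^2}{\Gamma(s)\Gamma(s+2h)} .
\]
Since $\Gamma'/\Gamma$ is increasing and concave, this quotient is increasing in $s$ and decreasing in $h$. At $s=h=\frac14$ it equals $2^{-1/2}$. Therefore
\[
Y\ge\sqrt2\,z^{1/4}-\tfrac12\log(1+2z).
\]
The function $z^{-1/4}\log(1+2z)$ is increasing on $(0,\frac12]$, because $\frac{2z}{1+2z}\ge z>\frac14\log(1+2z)$ there. Moreover $\frac12\log2<0.347<2^{-1/4}(\sqrt2-1)$. So $\frac12\log(1+2z)<(\sqrt2-1)z^{1/4}$, and $Y>z^{1/4}$. This contradicts \eqref{Yup}.
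\end{proof}

\appendix
\section{}

For $0<t<N$ the Riesz potential is
\begin{equation}\label{riesz}
I_tf=c_t\,|x|^{t-N}*f,\qquad c_t=\frac{\Gamma(\frac{N-t}2)}{2^t\pi^{N/2}\Gamma(\frac t2)} .
\end{equation}
The kernels satisfy $I_tI_{t'}=I_{t+t'}$ for $t+t'<N$; see \cite[Section 5.10]{LL}. Equivalently,
\begin{equation}\label{power}
I_t|x|^{-p}=2^{-t}\frac{\Gamma(\frac{N-p}2)\Gamma(\frac{p-t}2)}{\Gamma(\frac p2)\Gamma(\frac{N-p+t}2)}\,|x|^{t-p}\qquad\text{for }0<t<p<N.
\end{equation}
We also use the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} in the form
\begin{equation}\label{hls}
\iint\frac{|F(y)||G(z)|}{|y-z|^{2h}}\dd y\dd z\le C\|F\|_{L^r}\|G\|_{L^r},\qquad\frac1r=\frac12+\frac sN .
\end{equation}
The last lemma is an application of Feynman's parametrization.

\begin{lemma}\label{lem:log}
Let $p_1,\dots,p_d>0$ have sum $N/2$, and let $x_1,\dots,x_d\in\R^N$ with $x_1\ne x_2$. Let $(t_1,\dots,t_d)$ have the Dirichlet law, with density proportional to $\prod_it_i^{p_i-1}$ on the simplex $\{t_i>0,\ \sum_it_i=1\}$. Put $Z=\sum_{i<j}t_it_j|x_i-x_j|^2$. Then, as $R\to\infty$,
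\[
\int_{B_R}\prod_i|x-x_i|^{-2p_i}\dd x=\Omega_N\Big(\log R-\frac12\E\log Z\Big)+C_N+o(1),
\]
where $C_N\in\R$ depends only on $N$.
\end{lemma}

\begin{proof}
For $y_i>0$, multiply the identities $y_i^{-p_i}=\Gamma(p_i)^{-1}\int_0^\infty e^{-\tau_iy_i}\tau_i^{p_i-1}\dd\tau_i$ and integrate out $\sum_i\tau_i$. This gives $\prod_iy_i^{-p_i}=\E(\sum_it_iy_i)^{-N/2}$. For $y_i=|x-x_i|^2$ we have $\sum_it_iy_i=|x-\bar x|^2+Z$, where $\bar x=\sum_it_ix_i$. By scaling,
\[
\int_{B_R}(|x-\bar x|^2+Z)^{-N/2}\dd x=\Omega_N\log\frac R{\sqrt Z}+C_N+o(1).
\]
The error is uniform in $(t_i)$, because $\bar x$ and $Z$ are bounded. Finally $\E|\log Z|<\infty$, since $Z\ge t_1t_2|x_1-x_2|^2$. Take expectations.
\end{proof}

The case $d=2$, $(p_1,p_2)=(s,h)$ shows that, if $\sum_im_i=0$ and $b\ne a_i$ for all $i$, then
\begin{equation}\label{log2}
\int_{\R^N}\Big(\sum_i\frac{m_i}{|x-a_i|^{2s}}\Big)\frac{\mathrm dx}{|x-b|^{2h}}=-\Omega_N\sum_im_i\log|a_i-b| .
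\end{equation}
The integral converges absolutely, since the integrand is $O(|x|^{-N-1})$ at infinity.

\end{document}
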